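\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\tn}[1]{\lVert{#1}\rVert_{1,\ell}}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cB}{\mathcal{B}}
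\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\KT}{\mathrm{K}}
\newcommand{\e}{{\rm e}}
\newcommand{\I}{{\rm i}}
\newcommand{\di}{\,{\rm d}}
\newcommand{\tG}{\widetilde{G}}

\begin{document}
\title{The Nielsen--Ninomiya theorem and its converse\\ on arbitrary meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine which first order self-adjoint elliptic operators are
norm resolvent limits of local discrete models. The operators act on a closed
$d$-dimensional Riemannian manifold, or on $\bR^d$ with constant leading
coefficients, and may carry a chiral symmetry. No regularity or translation
invariance is required of the mesh. Such models exist if and only if the
$\KT$-theory class of the principal symbol vanishes. When it does, a
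generalized Wilson term gives finite range models on every mesh, with the
optimal rate of convergence. When it does not, strong resolvent convergence is
still possible, but on a closed manifold it forces spurious eigenvalues. For
non-zero net chirality their number in $(-\lambda,\lambda)$ is at least of
order $\lambda^d$. Hence irregular or random meshes do \emph{not} remove
fermion doubling. The obstruction can be torsion: there is an operator that has
no such models, although the sum of two copies of it does.
\end{abstract}

\section{Introduction}

Discrete versions of Dirac operators tend to have low energy states with no
counterpart in the continuum. This is called fermion doubling. By the theorem
of Nielsen and Ninomiya~\cite{NN} it is unavoidable for a chiral fermion, if
the discrete model is local and translation invariant. The proof takes place on
the Brillouin torus, and it leaves two questions. Can doubling be avoided on an
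irregular mesh, such as the random lattices of Christ, Friedberg, and
Lee~\cite{CFL}? And on a curved space, where no periodic mesh is available,
which operators can be discretized without doubling?

We answer both questions, taking absence of doubling to mean norm resolvent
convergence. Our starting point is an idea of Cornean, Garde, and
Jensen~\cite{CGJ}. They traced the failure of norm resolvent convergence for
Dirac operators on $h\bZ^d$ to additional zeros of the discrete symbol. They
then restored convergence by adding a mass term that is of size $h$ on smooth
functions and of size $1/h$ at the scale of the mesh. We regard this term as a
deformation of the symbol to a constant through invertible matrices. It turns
out that \emph{every} such deformation leads to convergent models on
\emph{every} mesh, and that no local model converges in norm if there is no
such deformation.

We begin with the continuous operators. Let $d\geq1$. Two geometries are
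treated together.
\begin{enumerate}[(a)]
\item $M$ is a closed connected Riemannian manifold of dimension $d$, $E$ is a
Hermitian vector bundle over $M$, and $H_0$ is a symmetric first order elliptic
differential operator on $E$ with smooth coefficients.
\item $M=\bR^d$, $E$ is trivial, and $H_0=-\I\sum_n\alpha_n\partial_n$ is
elliptic, with constant Hermitian matrices $\alpha_n$.
\end{enumerate}
We do not assume that $H_0$ is of Dirac type. Let $V$ be a bounded measurable
Hermitian endomorphism of $E$. The operator $H=H_0+V$ is self-adjoint on
$\cH=L^2(M,E)$, and its domain $\cD$ is the first order Sobolev space. In the
\emph{plain case} no symmetry is imposed. In the \emph{chiral case} $E$ has a
grading $E=E^+\oplus E^-$, constant in case (b), and the grading operator
$\gamma$ anticommutes with $H_0$ and $V$. We put $j=1$ in the plain case and
$j=0$ in the chiral case.

The principal symbol $G_0(x,\xi)$ of $H_0$ has a class
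\begin{equation*}
[G_0]\in\KT^j(T^*M)\quad\text{in case (a)},\qquad
[G_0]\in\KT^j(\bR^d)\quad\text{in case (b)};
\end{equation*}
see section~\ref{sectClass}. Its restriction to a single cotangent space is an
integer $\nu$, the \emph{net chirality}. For example, $\nu=\pm1$ for the Weyl
operator in dimension three. In case (b) we have $[G_0]=0$ exactly when
$\nu=0$. In case (a) the class contains more information than $\nu$.

Next we describe the discrete operators. A \emph{mesh} of size $h>0$ is a
locally finite set $\Lambda_h\subset M$ which has distance at most $h$ from
every point of $M$. A \emph{model} on $\Lambda_h$ consists of a bounded
self-adjoint operator $H_h$ on
\begin{equation*}
\cH_h=\ell^2(\Lambda_h)\otimes\bC^r,
\end{equation*}
together with operators $J_h\colon\cH_h\to\cH$ and $K_h\colon\cH\to\cH_h$ such
that $K_hJ_h$ is the identity. The number of components $r$ may depend on $h$.
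A function $\phi$ on $M$ acts on both spaces by multiplication. With $b\geq1$
independent of $h$ we require
\begin{equation}\label{JK}
\norm{J_h},\ \norm{K_h}\leq b,\qquad
\norm{\phi J_h-J_h\phi},\ \norm{\phi K_h-K_h\phi}\leq bh\Lip(\phi)
\end{equation}
for all bounded real Lipschitz functions $\phi$. The operators
in~\cite{CGJ} satisfy this when they are generated by Schwartz functions. In
the chiral case we also require a Hermitian unitary matrix $\gamma_0$ on
$\bC^r$ with
\begin{equation*}
\gamma_0H_h=-H_h\gamma_0,\qquad \gamma J_h=J_h\gamma_0,\qquad
\gamma_0K_h=K_h\gamma.
\end{equation*}

Locality is measured by the \emph{velocity} $v_h\in[0,\infty]$, the best
constant in
\begin{equation*}
\norm{[H_h,\phi]}\leq v_h\Lip(\phi).
\end{equation*}
By the Schur test, $v_h\leq\sup_k\sum_l\dist(k,l)\abs{H_h(k,l)}$ in terms of
the matrix elements. Thus the usual finite difference schemes have bounded
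velocity. So has the random lattice operator of~\cite{CFL}, for every
configuration of points; see section~\ref{sectEx}.

The first theorem is the positive result.

\begin{theorem}\label{thm11}
Assume $[G_0]=0$. There are $r$, $C$, and $h_0>0$ such that every mesh of size
$h\leq h_0$ carries a model with $r$ components, $K_h=J_h^*$, $b=4$, and
\begin{equation}\label{local}
v_h\leq C,\qquad \norm{H_h}\leq C/h,\qquad
H_h(k,l)=0\ \text{ if }\dist(k,l)>Ch.
\end{equation}
For $z$ in a compact set $Z\subset\bC\setminus\bR$ these models satisfy
\begin{equation}\label{main-est}
\norm{J_h(H_h-z)^{-1}K_h-(H-z)^{-1}}_{\cB(\cH)}\leq C_Zh,
\end{equation}
where $C_Z$ depends neither on $h$ nor on the mesh.
\end{theorem}

On a closed manifold the estimate~\eqref{main-est} shows that the eigenvalues
converge with their multiplicities, and that there are no spurious ones.

The second theorem contains the negative results. For a model we write
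\begin{equation*}
\varepsilon_h=\norm{J_h(H_h-\I)^{-1}K_h-(H-\I)^{-1}}_{\cB(\cH)}.
\end{equation*}
For a self-adjoint operator $A$, let $N(A,\lambda)$ be the rank of its spectral
projection for the interval $(-\lambda,\lambda)$.

\begin{theorem}\label{thm12}
Assume $[G_0]\neq0$. The statements below hold with positive constants $c$,
$C$, and $h_0$ that depend only on $M$, $H_0$, and $b$.
\begin{enumerate}[\rm(i)]
\item If $M=\bR^d$, every model with finite velocity has
$\varepsilon_h\geq1/(8b^2)$.
\item If $M$ is closed, every model with $h\leq h_0$ has
$\varepsilon_h\geq c/(1+v_h)$.
\item Let $M$ be closed. Consider a sequence of models with $h\to0$ and
$v_h\leq v$, such that $J_h(H_h-\I)^{-1}K_h$ converges strongly to
$(H-\I)^{-1}$. Fix $\lambda\geq C(1+v)$. For all sufficiently small $h$,
\begin{equation}\label{doubling}
N(H_h,\lambda)-N(H,\lambda)\geq
\max\Bigl\{1,\ c\abs{\nu}\Bigl(\frac{\lambda}{1+v}\Bigr)^d\Bigr\}.
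\end{equation}
\end{enumerate}
\end{theorem}

Together the theorems say that $H$ is a norm resolvent limit of models with
bounded velocity if and only if $[G_0]=0$. The choice of meshes plays no role.
If $\nu\neq0$, the excess in~\eqref{doubling} has the order of the Weyl law for
an additional fermion. On a curved space $\nu=0$ is not sufficient for
convergence, as an example on $\bR P^3$ will show. The results concern
one-particle operators, with chiral symmetry acting site by site. We do not
treat interactions, antiunitary symmetries, or the Ginsparg--Wilson form of
chiral symmetry.

For translation invariant models the doubling theorem is due to~\cite{NN}, and
a rigorous proof was given by Friedan~\cite{Fr}. The results we know of without
translation invariance are numerical studies of random lattices, such
as~\cite{GK}, and arguments based on the Fredholm index. Zenkin~\cite{Ze}
observed that a chirally symmetric operator on a finite lattice cannot
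reproduce a non-zero index, and Vergeles~\cite{Ve} used the index theorem to
argue that naive fermions on simplicial complexes have additional soft modes.
Theorem~\ref{thm12} needs no index and no background gauge field. It applies to
all models of bounded velocity, and it counts the doublers.

The framework for~\eqref{main-est} goes back to Nakamura and Tadano~\cite{NT}.
For Dirac operators on $h\bZ^d$ the estimate is proved in~\cite{CGJ} and
in~\cite{Na}, where the added term is identified with that of
Wilson~\cite{Wi}. On flat tori, Wilson's operator is known to recover the
index~\cite{Ku,A1}. The extension to curved manifolds is raised in~\cite{A2}.
Furuta and Matsuo~\cite{FM} have recently recovered the index of Dirac type
operators on closed manifolds from mesoscopic Wilson--Dirac operators, and they
announce a discrete version. Our intermediate operator in
section~\ref{sectMod} plays a similar role. For the Hodge--Dirac operator there
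are convergent finite element methods on closed manifolds; see~\cite{Wa}.

The proof of Theorem~\ref{thm12} borrows two devices. Coupling the discrete
operator to the continuous one is taken from Aoki et al.~\cite{A1}. Bounding
eigenvalues by means of an index pairing is due to Vafa and Witten~\cite{VW},
and was combined with Poincar\'e duality by Moscovici~\cite{Mo}. Part (i) is
related to the non-vanishing of Roe's coarse index on
$\bR^d$~\cite[chapter~12]{HR}. The use of $\KT$-homology for free fermions
without translation invariance was proposed by Kitaev~\cite{Ki}.

Section~\ref{sectPrelim} contains the tools. We prove Theorem~\ref{thm11} in
section~\ref{sectPos} and Theorem~\ref{thm12} in section~\ref{sectNeg}. In
section~\ref{sectStrong} we show that strongly convergent models always exist,
and that the exponents in~\eqref{main-est} and~\eqref{doubling} are optimal.
Examples are given in section~\ref{sectEx}.

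\section{Preliminaries}\label{sectPrelim}

\subsection{Notation}

Inner products are linear in the second entry. The $L^2$-norm and operator
norms are written $\norm{\,\cdot\,}$, and the first order Sobolev norm is
written $\norm{\,\cdot\,}_1$. By ellipticity, $\norm{f}_1$ is equivalent to
$\norm{H_0f}+\norm{f}$ on $\cD$. An operator is $O(\ell)$ if its norm on $L^2$
is at most $C\ell$. Symbols are normalized so that $-\I\partial_n$ has symbol
$\xi_n$. Hence $\norm{[H,\phi]}\leq v_0\Lip(\phi)$, where
$v_0=\sup_{\abs{\xi}=1}\abs{G_0(x,\xi)}$. In the chiral case, \emph{odd} means
anticommuting with the grading.

If $M=\bR^d$, all auxiliary bundles, symbols, and kernels are understood to be
independent of $x$. In topological statements about them, the base $M$ is
replaced by a point.

\subsection{The class of the symbol}\label{sectClass}

Let $B^*M$ and $S^*M$ be the unit ball and unit sphere bundles in $T^*M$. We
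use $\KT$-theory with compact supports, so $\KT^j(T^*M)=\KT^j(B^*M,S^*M)$.

In the chiral case, $G_0$ restricts to an isomorphism
$G_0^+\colon E^+\to E^-$ over $S^*M$, and $[G_0]$ is the class of the triple
$(E^+,E^-,G_0^+)$. In the plain case, let $E_>$ be the bundle over $S^*M$
spanned by the eigenvectors of $G_0$ with positive eigenvalues. As
in~\cite{APS}, $[G_0]$ is the image of $[E_>]$ under the second map in the
exact sequence
\begin{equation}\label{exact}
\KT^0(M)\longrightarrow\KT^0(S^*M)\longrightarrow\KT^1(T^*M).
\end{equation}
The restriction of $[G_0]$ to one fiber lies in $\KT^j(\bR^d)$. This group is
$\bZ$ if $d+j$ is even and $0$ otherwise. That defines $\nu$ up to a sign,
which is irrelevant here.

\subsection{Facts from $\KT$-homology}\label{sectK}

Let $B$ be a self-adjoint operator on a Hilbert space on which $C_0(M)$ acts,
with $B$ odd if $j=0$. Assume that $[B,\phi]$ is bounded and $\phi(B-\I)^{-1}$
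is compact for all Lipschitz $\phi$ with compact support. Then $B$ defines a
class $[B]\in\KT_j(M)=\KT\KT^j(C_0(M),\bC)$. The class is additive under direct
sums and is not changed by bounded self-adjoint perturbations (odd if $j=0$).

Fix a smooth non-decreasing odd function $\chi$ with $\chi=1$ on $[1,\infty)$.
For any $s>0$ the class is represented by $F=\chi(B/s)$. We use the same
letters for these operators acting on $n$ copies of the Hilbert space. The
following three standard facts are needed.

\begin{enumerate}[(K1)]
\item \emph{Index pairing} \cite[section~8.7]{HR}. Assume $N(B,s)<\infty$. Let
$q$ be a Lipschitz function with values in the $n\times n$ matrices, equal to a
constant $q_\infty$ outside a compact subset of a chart. If $j=0$ and $q$ is a
projection, the pairing of $[q]-[q_\infty]$ with $[B]$ is
$\ind(qFq)-\ind(q_\infty Fq_\infty)$. Here $qFq$ acts on $\ran q$, and $\ind$
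is the trace of the grading on the kernel. If $j=1$ and $q$ is unitary, the
pairing is, up to sign, the Fredholm index of $\Pi_+q\Pi_+$ on $\ran\Pi_+$,
where $\Pi_+=1_{(0,\infty)}(B)$. In both cases we denote it by $\ip{q}{[B]}$.

\item \emph{Index theorem} \cite{AS,BD}. Let $d+j$ be even. The Bott generator
of $\KT^j(\bR^d)$ is represented by a smooth projection or unitary which is
constant outside a ball. If $q$ consists of $m$ translated and dilated copies
of it, in disjoint balls of one chart, then $\ip{q}{[H_0]}=\pm m\nu$.

\item \emph{Poincar\'e duality} \cite{CS,Ka1,Ka2}. Let $M$ be closed. The map
$\KT^j(T^*M)\to\KT_j(M)$ which takes a symbol to its operator is an
isomorphism. In particular, $[H_0]=0$ if and only if $[G_0]=0$. The inverse is
the slant product with a fixed class in $\KT^0(M\times T^*M)$.
\end{enumerate}

We make the last statement explicit. Let $Y$ be the one-point compactification
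of $T^*M$, and write the fixed class as $[q]-[q']$ with projection-valued
functions $q,q'$ on $M\times Y$. The slant product with $[B]$ is the difference
of the index classes of the families $q_yFq_y$ and $q'_yFq'_y$, $y\in Y$. Thus
$[B]=0$ if all these operators are invertible. By smoothing in the variable
$x\in M$ and taking spectral projections, we may assume that $\Lip(q_y)$ and
$\Lip(q'_y)$ are bounded uniformly in $y$.

\subsection{Averaging operators}

Let $\rho$ be a function on $TM$ with values in the $r\times r$ matrices, and
put $[\rho]=\sup(1+\abs{y})^{d+2}\abs{\rho(x,y)}$. On
$\cL=L^2(M)\otimes\bC^r$ we define, for $0\leq\ell\leq1$,
\begin{equation*}
(T_\ell(\rho)f)(x)=\int_{T_xM}\rho(x,y)f(\exp_x(\ell y))\di y,\qquad
(D_\rho f)(x)=\int_{T_xM}\rho(x,y)\,{\rm d}f_x(y)\di y.
\end{equation*}
Note that $T_0(\rho)$ is a multiplication operator and that $D_\rho$ is a first
order differential operator. They depend only on the moments of $\rho$ in $y$
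of order zero and one.

\begin{lemma}\label{lemma21}
With a constant $C$ independent of $\rho$ and $\ell$ we have
\begin{equation}\label{T-est}
\begin{gathered}
\norm{T_\ell(\rho)}\leq C[\rho],\qquad
\norm{[T_\ell(\rho),\phi]}\leq C\ell[\rho]\Lip(\phi),\\
\norm{T_\ell(\rho)f-T_0(\rho)f}\leq C\ell[\rho]\norm{f}_1.
\end{gathered}
\end{equation}
If $\rho$ is smooth and vanishes for $\abs{y}\geq R$, then also
\begin{equation}\label{T-taylor}
\abs{\ip{g}{(T_\ell(\rho)-T_0(\rho)-\ell D_\rho)f}}
\leq C_\rho\ell^2\norm{g}_1\norm{f}_1.
\end{equation}
\end{lemma}
\begin{proof}
The geodesic flow $\Phi_t$ on $TM$ preserves $\abs{y}$ and the measure
${\rm d}x\di y$. By the Cauchy--Schwarz inequality, the scalar operators
$T_t((1+\abs{y})^{-d-1})$ are therefore bounded on $L^2(M)$ uniformly in $t$.
The bounds~\eqref{T-est} follow from this, from
$\abs{\phi(\exp_x(\ell y))-\phi(x)}\leq\ell\abs{y}\Lip(\phi)$, and from
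\begin{equation*}
\abs{f(\exp_x(\ell y))-f(x)}\leq
\abs{y}\int_0^\ell\abs{{\rm d}f}(\exp_x(ty))\di t.
\end{equation*}

For~\eqref{T-taylor} we may take $f$ and $g$ smooth with compact support, and
regard them as functions on $TM$. Let $X$ generate $\Phi_t$, so that
$(Xf)(x,y)={\rm d}f_x(y)$. The function
\begin{equation*}
\Psi(t)=\ip{g}{T_t(\rho)f}=\ip{\rho^*g}{f\circ\Phi_t}_{L^2(TM)}
\end{equation*}
has $\Psi'(0)=\ip{g}{D_\rho f}$. Since $X$ is divergence free,
$\Psi''(t)=-\ip{X(\rho^*g)}{(Xf)\circ\Phi_t}$. This integral extends over the
invariant set $\abs{y}\leq R$, so
$\abs{\Psi''(t)}\leq C_\rho\norm{g}_1\norm{f}_1$. Now apply Taylor's formula.
\end{proof}

Let $\cS$ be the space of smooth matrix-valued functions on $T^*M$ which decay
rapidly in $\xi$ together with all derivatives. For $a\in\cS$ define
$\check a$ and $\Op_\ell(a)$ by
\begin{equation*}
a(x,\xi)=\int_{T_xM}\check a(x,y)\e^{\I\xi(y)}\di y,\qquad
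\Op_\ell(a)=T_\ell\bigl(\theta(\ell\abs{y})\,\check a\bigr).
\end{equation*}
Here $\theta$ is a smooth cutoff, equal to one near zero and supported below
the injectivity radius. On $\bR^d$ we take $\theta=1$, and then $\Op_\ell(a)$
is the Fourier multiplier $a(\ell\xi)$. By~\eqref{T-est} we have
$\Op_\ell(a)=T_\ell(\check a)+O(\ell)$.

In local coordinates $\Op_\ell(a)$ is a semiclassical pseudodifferential
operator with principal symbol $a$. We only use the leading order of the
calculus~\cite[chapter~14]{Zw}:
\begin{gather}
\Op_\ell(a)\Op_\ell(a')=\Op_\ell(aa')+O(\ell),\qquad
\Op_\ell(a)^*=\Op_\ell(a^*)+O(\ell),\label{calc1}\\
(\ell D+m)\Op_\ell(a)=\Op_\ell((G_D+m)a)+O(\ell),\label{calc2}\\
\norm{\Op_\ell(a)f}_1\leq C\min\{\norm{f}_1,\ell^{-1}\norm{f}\}.\label{calc3}
\end{gather}
In~\eqref{calc2}, $D$ is a first order differential operator with principal
symbol $G_D$, and $m$ is a smooth matrix-valued function on $M$.

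\subsection{Cells and embeddings}

The next two lemmas hold for all meshes of sufficiently small size $h$, with
constants independent of the mesh.

\begin{lemma}\label{lemma22}
There is a partition of $M$ into measurable cells $\Omega_k$,
$k\in\Lambda_h$, of positive volume, such that all points of $\Omega_k$ are
within distance $4h$ of $k$. The orthogonal projection $P_h$ onto the functions
which are constant on each cell satisfies
\begin{equation}\label{poincare}
\norm{f-P_hf}\leq Ch\norm{f}_1.
\end{equation}
\end{lemma}
\begin{proof}
Choose a maximal subset $\Lambda'\subset\Lambda_h$ whose points have mutual
distances at least $h$. Let $\Omega'_l$, $l\in\Lambda'$, be its Voronoi cells,
with ties broken by an enumeration of $\Lambda'$. Then $\Omega'_l$ contains the
open ball of radius $h/2$ about $l$ and lies in the closed ball of radius $2h$.
The larger balls have bounded overlap, and the Poincar\'e inequality holds on
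them with constant $Ch$. This gives~\eqref{poincare} for the partition
$\{\Omega'_l\}$.

Each $\Omega'_l$ contains finitely many points of $\Lambda_h$, and at least
one. Divide it into pieces of positive volume, one for each of these points.
Refining the partition does not increase the left hand side
of~\eqref{poincare}.
\end{proof}

For a function $\phi$ let $\phi_h$ be equal to $\phi(k)$ on $\Omega_k$. Then
\begin{equation}\label{phih}
\sup\abs{\phi-\phi_h}\leq4h\Lip(\phi).
\end{equation}
The following lemma lets us store auxiliary components as rapidly oscillating
sections of $E$.

\begin{lemma}\label{lemma23}
Let $E'$ be another Hermitian bundle, graded in the chiral case. There is a
unitary operator $U_h\colon L^2(M,E\oplus E')\to\cH$ which commutes with the
indicator function of each cell, preserves the grading in the chiral case, and
satisfies
\begin{equation*}
\norm{U_h(f\oplus0)-f}\leq Ch\norm{f}_1,\quad f\in\cD.
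\end{equation*}
\end{lemma}
\begin{proof}
Write $E$ as the range of a smooth projection $p$ in a trivial bundle. Let
$\cY_k\subset L^2(\Omega_k,E)$ be the finite dimensional space of sections
$p(x)w$ with $w$ constant. Its orthogonal complements in
$L^2(\Omega_k,E\oplus E')$ and in $L^2(\Omega_k,E)$ are both separable and
infinite dimensional. So the identity on $\cY_k$ extends to a unitary operator
between these two spaces. Let $U_h$ be the direct sum over $k$. It fixes
$pP_hf$, and $\norm{f-pP_hf}\leq Ch\norm{f}_1$ by~\eqref{poincare}. In the
chiral case we apply this construction to $E^+$ and $E^-$ separately.
\end{proof}

\section{The unobstructed case}\label{sectPos}

Throughout this section $[G_0]=0$. We first modify the symbol, then quantize it
at a length scale $\ell$, and finally restrict to a mesh whose size is a small
fixed fraction of $\ell$.

\subsection{The modified symbol}

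\begin{lemma}\label{lemma31}
There are a Hermitian bundle $E'$ with a smooth Hermitian unitary endomorphism
$\mu$, a unitary trivialization $E\oplus E'=M\times\bC^r$, a constant Hermitian
unitary matrix $\beta$, and a smooth Hermitian matrix-valued function $\tG$ on
$T^*M$, such that $\tG(x,\xi)$ is invertible for $\xi\neq0$ and
\begin{equation}\label{tG}
\tG(x,\xi)=
\begin{cases}
G_0(x,\xi)\oplus\mu(x), & \abs{\xi}\leq1,\\
\beta, & \abs{\xi}\geq4.
\end{cases}
\end{equation}
In the chiral case $E'$ is graded, the grading of $E\oplus E'$ is a constant
matrix $\gamma_0$, and $\tG$ is odd.
\end{lemma}
\begin{proof}
We first find a homotopy over $S^*M$ from $G_0\oplus\mu$ to $\beta$ through
invertible Hermitian matrices, odd ones in the chiral case.

In the plain case, \eqref{exact} shows that $[E_>]$ comes from $\KT^0(M)$.
Hence there is a bundle $E'_+$ over $M$ such that $E_>\oplus E'_+$ is trivial
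over $S^*M$. Choose $E'_-$ such that $E\oplus E'_+\oplus E'_-$ is trivial over
$M$. Put $E'=E'_+\oplus E'_-$ and $\mu=\pm1$ on $E'_\pm$. The positive spectral
projection $Q$ of $G_0\oplus\mu$ has trivial range, so it is equivalent to a
constant projection $Q_0$. Equivalent projections become homotopic when
sufficiently many zero rows and columns are added, and we achieve this by
adding a trivial summand to $E'_-$. Now deform $G_0\oplus\mu$ linearly to
$2Q-1$, and then to $\beta=2Q_0-1$.

In the chiral case the vanishing of the relative class means that, for some
bundle $E''$ over $M$, the map $G_0^+\oplus1$ extends from $S^*M$ to an
isomorphism $E^+\oplus E''\to E^-\oplus E''$ over
$B^*M$~\cite[section~II.2]{Kar}. By enlarging $E''$ we make $E^+\oplus E''$
trivial. Shrinking the sphere to the zero section, smoothing, and taking the
polar decomposition deforms $G_0^+\oplus1$ to a unitary isomorphism defined
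over $M$. We use this isomorphism to trivialize $E^-\oplus E''$. It remains to
put $E'=E''\oplus E''$, with the two summands of opposite parity, and to let
$\mu$ and $\beta$ exchange the two halves of $E'$ and of $\bC^r$, respectively.

Let $\tG$ equal $G_0\oplus\mu$ for $\abs{\xi}\leq2$, follow the homotopy for
$2\leq\abs{\xi}\leq3$, and equal $\beta$ for $\abs{\xi}\geq3$. Invertibility is
an open condition, and the other conditions are linear. So we can smooth $\tG$
within the region $1<\abs{\xi}<4$.
\end{proof}

The difference between $\ell^{-1}\tG(x,\ell\xi)$ and
$G_0(x,\xi)\oplus\ell^{-1}\mu(x)$ takes the place of the term
$-h\Delta_h\sigma_3$ in~\cite{CGJ}. The auxiliary components have mass $1/\ell$
and disappear in the limit.

\subsection{The modified operator}\label{sectMod}

We regard $\cH$ as a subspace of $\cL$ and let $p$ be the orthogonal projection
onto $E$. For $u\in\cL$ and $0<\ell\leq1$ define
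\begin{equation*}
\tn{u}=\inf_{f\in\cD}\bigl(\norm{f}_1+\ell^{-1}\norm{u-f}\bigr).
\end{equation*}
Then $\norm{u}\leq\tn{u}$ and $\norm{(1-p)u}\leq\ell\tn{u}$. To prove a bound
$\norm{Au}\leq C\tn{u}$ it is enough to show that $\norm{A}\leq C/\ell$ and
that $\norm{Af}\leq C\norm{f}_1$ for $f\in\cD$.

Put $a=\tG-\beta\in\cS$ and $W_\ell=\beta+\Op_\ell(a)$.

\begin{lemma}\label{lemma32}
For all $u\in\cL$ we have
$\tn{u}\leq C(\ell^{-1}\norm{W_\ell u}+\norm{u})$.
\end{lemma}
\begin{proof}
Let $\zeta$ be a smooth scalar function on $T^*M$, supported in $\abs{\xi}<1$
and equal to one near $\xi=0$. Put $S=\Op_\ell(\zeta)$. The symbol
$a'=(1-\zeta)\tG^{-1}-\beta$ belongs to $\cS$, and
$(\beta+a')(\beta+a)=1-\zeta$. By~\eqref{calc1},
\begin{equation*}
1-S=(\beta+\Op_\ell(a'))W_\ell+O(\ell).
\end{equation*}
By~\eqref{tG} we have $(G_0\oplus\mu)\zeta=\zeta\tG$. Thus~\eqref{calc1}
and~\eqref{calc2} give
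\begin{equation*}
(\ell H_0\oplus\mu)S=\Op_\ell(\zeta\tG)+O(\ell)=SW_\ell+O(\ell).
\end{equation*}
Since $\mu$ is unitary, these two identities imply
\begin{equation*}
\ell\norm{H_0pSu}+\norm{(1-p)Su}+\norm{(1-S)u}
\leq C(\norm{W_\ell u}+\ell\norm{u}).
\end{equation*}
Take $f=pSu$ in the definition of $\tn{u}$ and use the ellipticity of $H_0$.
\end{proof}

The operator $W_\ell$ is not exactly self-adjoint, its range is not of order
$\ell$, and it does not contain the zero order part of $H$. The next lemma
corrects this.

\begin{lemma}\label{lemma33}
For all sufficiently small $\ell$ there is a bounded self-adjoint operator
$A_\ell$ on $\cL$, odd in the chiral case, with the following properties. The
constants are independent of $\ell$.
\begin{enumerate}[\rm(i)]
\item $\norm{A_\ell}\leq C/\ell$, $\norm{[A_\ell,\phi]}\leq C\Lip(\phi)$, and
$A_\ell$ enlarges supports by at most $C\ell$.
\item $A_\ell=\ell^{-1}(\beta+T_\ell)+O(1)$, where
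$\norm{T_\ell u}_1\leq C\tn{u}$.
\item $C^{-1}\norm{A_\ell u}\leq\tn{u}\leq C(\norm{A_\ell u}+\norm{u})$ for
$u\in\cL$.
\item $\abs{\ip{u}{(A_\ell-H)f}}\leq C\ell\tn{u}\norm{f}_1$ for $u\in\cL$ and
$f\in\cD$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $\eta>0$, there is a smooth kernel $\rho$ which vanishes for large
$\abs{y}$, has the same moments of order zero and one as $\check a$, and
satisfies $[\check a-\rho]\leq\eta$. To find it, cut off $\check a$ at a large
radius. The change in the moments is smooth in $x$ and uniformly small. It can
be compensated by adding a fixed radial bump function multiplied by a small
affine function of $y$. We have $\check a(x,-y)=\check a(x,y)^*$, and
$\check a$ anticommutes with $\gamma_0$ in the chiral case. By averaging we
give $\rho$ the same symmetries.

Since $T_0(\check a-\rho)=0$, the bounds~\eqref{T-est} show that
\begin{equation*}
\ell^{-1}\norm{T_\ell(\check a-\rho)u}\leq C\eta\tn{u},
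\end{equation*}
with $C$ independent of $\eta$. Fix $\eta$ so small that this term can be
absorbed in the left hand side of Lemma~\ref{lemma32}. With
$T_\ell=T_\ell(\rho)$ and $A'_\ell=\ell^{-1}(\beta+T_\ell)$ we obtain
\begin{equation}\label{coercive}
\tn{u}\leq C(\norm{A'_\ell u}+\norm{u}).
\end{equation}

The moments of $\rho$ are given by the value and the first derivative of $a$ at
$\xi=0$. By~\eqref{tG}, we have $\beta+T_0(\rho)=0\oplus\mu$, and $D_\rho$ has
principal symbol $G_0\oplus0$. Hence
\begin{equation}\label{onD}
A'_\ell f=\ell^{-1}(T_\ell(\rho)-T_0(\rho))f,\quad f\in\cD,
\end{equation}
and $V'=H-pD_\rho p$ is a bounded endomorphism of $E$. Extend $V'$ by zero on
$E'$ and define
\begin{equation*}
A_\ell=\tfrac12(A'_\ell+V')+\tfrac12(A'_\ell+V')^*.
\end{equation*}
This operator is odd in the chiral case, and (i) follows from~\eqref{T-est} and
the support of $\rho$.

For small $\ell$ we have $T_\ell=\Op_\ell(a_\rho)$, where $a_\rho\in\cS$ is the
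Hermitian symbol with $\check a_\rho=\rho$. Thus~\eqref{calc1} gives
$A_\ell=A'_\ell+O(1)$, and~\eqref{calc3} gives the bound in (ii). The second
inequality in (iii) now follows from~\eqref{coercive}. The first follows
from~(i), \eqref{onD}, and~\eqref{T-est}.

For $f,g\in\cD$, \eqref{onD} and~\eqref{T-taylor} give
\begin{equation*}
\abs{\ip{g}{(A'_\ell+V'-H)f}}\leq C\ell\norm{g}_1\norm{f}_1.
\end{equation*}
As $H$ is symmetric, the same bound holds with $(A'_\ell+V')^*$ in place of
$A'_\ell+V'$, and therefore with $A_\ell$. Moreover
$\norm{(A_\ell-H)f}\leq C\norm{f}_1$ by (iii). Writing $u=g+(u-g)$ we get
\begin{equation*}
\abs{\ip{u}{(A_\ell-H)f}}\leq C(\ell\norm{g}_1+\norm{u-g})\norm{f}_1.
\end{equation*}
The infimum over $g$ yields (iv).
\end{proof}

\subsection{The discrete model}

Let $\Lambda_h$ be any mesh. We identify $\cH_h$ with $\ran P_h\subset\cL$ by
means of the normalized indicator functions of the cells. For a constant
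$L\geq1$, to be fixed in the next lemma, define
\begin{equation*}
\ell=Lh,\qquad H_h=P_hA_\ell|_{\cH_h},\qquad J_h=U_h|_{\cH_h},\qquad
K_h=J_h^*.
\end{equation*}

\begin{lemma}\label{lemma34}
There is a choice of $L$, independent of the mesh, such that for small $h$
\begin{equation*}
\tn{u}\leq C(\norm{H_hu}+\norm{u}),\quad u\in\cH_h.
\end{equation*}
\end{lemma}
\begin{proof}
The constant matrix $\beta$ preserves $\cH_h$. By Lemma~\ref{lemma33}(ii)
and~\eqref{poincare},
\begin{equation*}
\norm{(1-P_h)A_\ell u}\leq\ell^{-1}\norm{(1-P_h)T_\ell u}+C\norm{u}
\leq CL^{-1}\tn{u}+C\norm{u}.
\end{equation*}
Lemma~\ref{lemma33}(iii) then gives
$\tn{u}\leq C(\norm{H_hu}+L^{-1}\tn{u}+\norm{u})$, where $C\geq1$ does not
depend on $L$. Take $L=2C$, and then $h$ so small that Lemma~\ref{lemma33}
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm11}]
A function $\phi$ acts on $\cH_h\subset\cL$ as multiplication by $\phi_h$,
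which commutes with $P_h$ and $U_h$. Since $J_h$ is an isometry, \eqref{JK}
with $b=4$ follows from~\eqref{phih}. Also
\begin{equation*}
\norm{[H_h,\phi]}\leq\norm{[A_\ell,\phi_h]}
\leq\norm{[A_\ell,\phi]}+8h\Lip(\phi)\norm{A_\ell}.
\end{equation*}
So Lemma~\ref{lemma33}(i) implies all of~\eqref{local}. In the chiral case the
symmetry requirements hold by construction.

Let $z\in Z$, let $g,g'\in\cL$ be unit vectors, and put
\begin{equation*}
u=(H_h-\bar z)^{-1}P_hg,\qquad f=(H-z)^{-1}pg'.
\end{equation*}
Then $\norm{f}_1\leq C$ by ellipticity, $\tn{u}\leq C$ by Lemma~\ref{lemma34},
and $\norm{A_\ell u}\leq C$ by Lemma~\ref{lemma33}(iii). We use in turn the
bound $\norm{(1-p)u}\leq\ell\tn{u}$, Lemma~\ref{lemma33}(iv), and
twice~\eqref{poincare}:
\begin{align*}
\ip{u}{g'}&=\ip{u}{(H-z)f}+O(h)=\ip{(A_\ell-\bar z)u}{f}+O(h)\\
&=\ip{(A_\ell-\bar z)u}{P_hf}+O(h)=\ip{g}{P_hf}+O(h)=\ip{g}{f}+O(h).
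\end{align*}
This means that
\begin{equation*}
\norm{(H_h-z)^{-1}P_h-(H-z)^{-1}p}_{\cB(\cL)}\leq Ch.
\end{equation*}
Conjugation by $U_h$ turns the first operator into $J_h(H_h-z)^{-1}K_h$. It
turns the second into $U'(H-z)^{-1}U'^*$, where $U'$ is the restriction of
$U_h$ to $\cH$. By Lemma~\ref{lemma23}, both $(U'-1)(H-z)^{-1}$ and
$(U'-1)(H-\bar z)^{-1}$ are $O(h)$. Hence
$U'(H-z)^{-1}U'^*=(H-z)^{-1}+O(h)$, and~\eqref{main-est} follows.
\end{proof}

\section{The obstructed case}\label{sectNeg}

In this section $[G_0]\neq0$, and we consider an arbitrary model with
$v_h<\infty$. We write $R=(H-\I)^{-1}$ and $R_h=(H_h-\I)^{-1}$. Since $K_hJ_h$
is the identity,
\begin{equation}\label{ident}
\begin{aligned}
R_hK_h-K_hR&=K_h(J_hR_hK_h-R),\\
(1-J_hK_h)R&=(J_hK_h-1)(J_hR_hK_h-R).
\end{aligned}
\end{equation}

\subsection{The coupled operator}

For $t>0$ define a self-adjoint operator on $\cH\oplus\cH_h$ by
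\begin{equation*}
B_h=\begin{bmatrix}H & tK_h^*\\ tK_h & -H_h\end{bmatrix}.
\end{equation*}
In the chiral case it is odd for the grading $\gamma\oplus(-\gamma_0)$.
By~\eqref{JK},
\begin{equation*}
\norm{[B_h,\phi]}\leq\kappa\Lip(\phi),\qquad \kappa=v_0+v_h+tbh.
\end{equation*}
The coupling gives a mass of order $t$ to the states that $H$ and $H_h$ have in
common. The next lemma shows that some states remain light.

\begin{lemma}\label{lemma41}
If $M=\bR^d$, then $N(B_h,s)\geq1$ for every $s>0$. If $M$ is closed, there are
positive constants $c_0$, $C_0$, and $h_1$, depending only on $M$ and $H_0$,
such that
\begin{equation*}
N(B_h,s)\geq\max\{1,\ c_0\abs{\nu}(s/\kappa)^d\}
\end{equation*}
for $s\geq C_0\kappa$ and $h\leq h_1$.
\end{lemma}
\begin{proof}
We first compute $[B_h]$. Compactly supported functions act on $\cH_h$ with
finite rank, and $B_h$ is a bounded perturbation of $H_0\oplus0$. Thus
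$[B_h]=[H_0]+\delta$, where $\delta$ comes from the discrete set $\Lambda_h$.
In the plain case $\delta=0$. In the chiral case $\delta$ is $-\tr\gamma_0$
times the sum of the classes of the points of $\Lambda_h$. The class
$[q]-[q_\infty]$ in (K1) has rank zero, so it pairs trivially with $\delta$.
Therefore (K2) also holds for $[B_h]$.

If $M$ is closed and $h$ is small, then $[B_h]\neq0$. This follows from (K3) if
$\delta=0$. Otherwise we are in the chiral case with $\tr\gamma_0\neq0$. The
index of $B_h$ is then $\ind H_0-\#\Lambda_h\tr\gamma_0$, which is non-zero
once $h$ is so small that $\#\Lambda_h>\abs{\ind H_0}$.

We may assume $N(B_h,s)<\infty$. Put $F=\chi(B_h/s)$ and
$\Pi=1_{(-s,s)}(B_h)$. Since $\chi'$ is smooth with compact support, we can
write $\chi(x)=\int\psi(\tau)(\e^{\I\tau x}-1)\tau^{-1}\di\tau$ with a Schwartz
function $\psi$. Duhamel's formula gives
$\norm{[\e^{\I\tau B_h},\phi]}\leq\abs{\tau}\kappa\Lip(\phi)$. For a function
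$q$ with values in the $n\times n$ matrices it follows, entry by entry, that
\begin{equation}\label{comm}
\norm{[F,q]}\leq C_\chi n^2\kappa\Lip(q)/s.
\end{equation}

Let $q$ be a projection with $\norm{[F,q]}<1$. Suppose that $w\in\ran q$
satisfies $qFw=0$ and $\Pi w=0$. Then $\norm{w}=\norm{Fw}=\norm{[F,q]w}$, so
$w=0$. Hence
\begin{equation}\label{kernel}
\dim\ker(qFq)\leq nN(B_h,s).
\end{equation}
Next let $q$ be unitary with $\norm{[F,q]}<1$. Suppose that $w\in\ran\Pi_+$
satisfies $\Pi_+qw=0$, $\Pi w=0$, and $\Pi qw=0$. Then $Fw=w$ and $Fqw=-qw$.
Thus $[F,q]w=-2qw$, and again $w=0$. So the kernel of $\Pi_+q\Pi_+$ has
dimension at most $2nN(B_h,s)$, and the same holds for $q^*$. For both values
of $j$ we conclude from (K1) that
\begin{equation}\label{pairing}
\abs{\ip{q}{[B_h]}}\leq2nN(B_h,s)\quad\text{if}\quad\norm{[F,q]}<1.
\end{equation}

If $M=\bR^d$, then $\nu\neq0$. Let $q$ be one copy of the Bott generator,
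dilated until the right hand side of~\eqref{comm} is less than one. Then (K2)
and~\eqref{pairing} give $N(B_h,s)\geq1$.

Let $M$ be closed. If $C_0$ is large, \eqref{comm} shows that~\eqref{kernel}
applies to all the projections $q_y$ and $q'_y$ from section~\ref{sectK}. If
$N(B_h,s)$ were zero, the self-adjoint Fredholm operators $q_yFq_y$ and
$q'_yFq'_y$ would all be invertible. This contradicts $[B_h]\neq0$.

Finally let $\nu\neq0$. For an integer $m\geq1$, place $m^d$ disjoint copies of
the Bott generator in a fixed coordinate cube. The resulting function $q$ has
$\Lip(q)\leq Cm$, and its matrix size $n$ does not depend on $m$. If $C_0$ is
large, \eqref{pairing} applies with
$m=\lfloor s/(C_0\kappa)\rfloor\geq s/(2C_0\kappa)$. It gives
$2nN(B_h,s)\geq m^d\abs{\nu}$.
\end{proof}

\subsection{Failure of norm convergence}

\begin{lemma}\label{lemma42}
Let $s\geq1$ and $t=2bs$. If $\varepsilon_h\leq1/(8b^2s)$, then $N(B_h,s)=0$.
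\end{lemma}
\begin{proof}
Let $(f,u)\in\cD\oplus\cH_h$ be a unit vector. Put $X=\norm{(H-\I)f}^2$ and
$X'=\norm{(H_h+\I)u}^2$. Expanding the square gives
\begin{align*}
\norm{B_h(f,u)}^2+1&=X+X'+t^2\norm{K_hf}^2+t^2\norm{K_h^*u}^2\\
&\quad+2t\re\bigl(\ip{u}{K_hHf}-\ip{H_hu}{K_hf}\bigr).
\end{align*}
The expression in the last parenthesis equals
$\ip{(H_h+\I)u}{(R_hK_h-K_hR)(H-\I)f}$. We have $tb\varepsilon_h\leq\frac14$.
So by~\eqref{ident} the last term is at least $-\frac14(X+X')$.

The second identity in~\eqref{ident} gives
$\norm{f}\leq b\norm{K_hf}+2b^2\varepsilon_hX^{1/2}$, and hence
\begin{equation*}
t^2\norm{K_hf}^2\geq\frac{t^2}{2b^2}\norm{f}^2-4t^2b^2\varepsilon_h^2X
\geq2s^2\norm{f}^2-\tfrac14X.
\end{equation*}
Since $u=J_h^*K_h^*u$, we also have $t^2\norm{K_h^*u}^2\geq4s^2\norm{u}^2$.
Altogether $\norm{B_h(f,u)}^2\geq2s^2-1\geq s^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm12}(i) and (ii)]
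For $M=\bR^d$ compare Lemmas~\ref{lemma41} and~\ref{lemma42} with $s=1$. For
closed $M$ take $s=1+2C_0(v_0+v_h)$ and $t=2bs$. If
$h\leq\min\{h_1,1/(4C_0b^2)\}$, then
\begin{equation*}
C_0\kappa=C_0(v_0+v_h)+2C_0b^2hs\leq s.
\end{equation*}
Thus $N(B_h,s)\geq1$ by Lemma~\ref{lemma41}, and Lemma~\ref{lemma42} gives
$\varepsilon_h>1/(8b^2s)$.
\end{proof}

\subsection{Spurious eigenvalues}

We now show that the light states of $B_h$ give eigenvalues of $H_h$ in
addition to those which approximate eigenvalues of $H$.

\begin{lemma}\label{lemma43}
Let $M$ be closed, and assume that $J_hR_hK_h\to R$ strongly along a sequence
$h\to0$. Fix $\lambda>0$ and put $s=\lambda/2$ and $t=4b\lambda$. Then for all
sufficiently small $h$,
\begin{equation*}
N(H_h,\lambda)\geq N(H,\lambda)+N(B_h,s).
\end{equation*}
\end{lemma}
\begin{proof}
By~\eqref{ident}, $R_hK_h-K_hR\to0$ strongly. Since $R$ has dense range, also
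$J_hK_h\to1$ strongly. In particular,
\begin{equation}\label{Klower}
\norm{f}\leq b\liminf_{h\to0}\norm{K_hf},\quad f\in\cH.
\end{equation}
Let $\Pi_h=1_{(-\lambda,\lambda)}(H_h)$, and let $\cY$ be the range of
$1_{(-\lambda,\lambda)}(H)$, which has finite dimension. If $Hw=\tau w$ with
$\abs{\tau}<\lambda$, then $(R_h-(\tau-\I)^{-1})K_hw\to0$. The spectral theorem
therefore gives
\begin{equation}\label{physical}
(1-\Pi_h)K_hw\to0,\quad w\in\cY.
\end{equation}
On $\cY$ these limits hold in norm. Hence
$\norm{\Pi_hK_hw}\geq\norm{w}/(2b)$ for $w\in\cY$ and small $h$, and the space
$\Pi_hK_h\cY$ has dimension $N(H,\lambda)$.

Let $\cZ_h$ be the range of $1_{(-s,s)}(B_h)$. It suffices to show that the map
\begin{equation*}
\cZ_h\to\ran\Pi_h/\Pi_hK_h\cY,\qquad (f,u)\mapsto\Pi_hu,
\end{equation*}
is injective for small $h$. Suppose not. Along a subsequence there are then
unit vectors $(f_h,u_h)$ and vectors $w_h\in\cY$ with
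$\Pi_hu_h=\Pi_hK_hw_h$ and
\begin{equation}\label{light}
\norm{Hf_h+tK_h^*u_h}^2+\norm{tK_hf_h-H_hu_h}^2\leq s^2.
\end{equation}
The sequences $Hf_h$, $H_hu_h$, and $w_h$ are bounded, and $R$ is compact. So
we may assume that $f_h\to f\in\cD$ and $w_h\to w$ in norm, and that
$Hf_h\to Hf$ and $K_h^*u_h\to g$ weakly.

We have $K_hf-R_hK_h(H-\I)f\to0$, and hence
\begin{equation*}
\ip{K_hf}{(H_h+\I)u_h}=\ip{(H-\I)f}{K_h^*u_h}+o(1).
\end{equation*}
It follows that $\ip{K_hf_h}{H_hu_h}\to\ip{Hf}{g}$. The second term
in~\eqref{light} therefore equals
\begin{equation*}
t^2\norm{K_hf}^2+\norm{H_hu_h}^2-2t\re\ip{Hf}{g}+o(1).
\end{equation*}
By weak lower semicontinuity the first term is at least
$\norm{Hf+tg}^2-o(1)$. The mixed terms cancel, and we obtain
\begin{equation*}
t^2\norm{g}^2+\limsup_{h\to0}
\bigl(t^2\norm{K_hf}^2+\norm{H_hu_h}^2\bigr)\leq s^2.
\end{equation*}
With~\eqref{Klower} and the choice of $s$ and $t$ this gives
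\begin{equation*}
\norm{f}\leq\tfrac18,\qquad b\norm{g}\leq\tfrac18,\qquad
\limsup_{h\to0}\norm{(1-\Pi_h)u_h}\leq s/\lambda=\tfrac12.
\end{equation*}

It remains to estimate $\Pi_hu_h$. By~\eqref{physical} we have
$\Pi_hu_h-K_hw\to0$. Thus $\norm{\Pi_hu_h}^2=\ip{\Pi_hu_h}{u_h}$ converges to
$\ip{w}{g}$. Write this limit as $\omega^2$ with $\omega\geq0$. Then
$\norm{w}\leq b\omega$ by~\eqref{Klower}, so
$\omega\leq b\norm{g}\leq\frac18$. The unit vectors $(f_h,u_h)$ therefore have
norm at most $\frac18+\frac18+\frac12+o(1)$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm12}(iii)]
Take $s$ and $t$ as in Lemma~\ref{lemma43}. For small $h$ we have
$\kappa\leq v_0+v+1$. If $\lambda\geq2C_0(v_0+v+1)$, then Lemma~\ref{lemma41}
applies, and together with Lemma~\ref{lemma43} it gives~\eqref{doubling}.
\end{proof}

\begin{remark}
One may let the number of components, and the matrix $\gamma_0$, vary from site
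to site. This only affects the proof that $[B_h]\neq0$, in the chiral case on a
closed manifold. Theorem~\ref{thm12} remains true in that case unless $[H_0]$
is a multiple of the class of a point. In particular it remains true whenever
$\nu\neq0$. The exception includes the Hodge--Dirac operator graded by even and
odd forms. We do not claim an existence theorem for general operators with a
non-zero class of this kind.
\end{remark}

\section{Strong convergence and sharpness}\label{sectStrong}

It was shown in~\cite{CGJ} that the unmodified models on $h\bZ^d$ converge as
operators from the Sobolev space to $L^2$. There is no obstruction to this
weaker kind of convergence.

\begin{proposition}\label{prop51}
Let $[G_0]$ be arbitrary. Every mesh of sufficiently small size carries a model
which satisfies~\eqref{local} and
\begin{equation*}
\norm{J_h(H_h-z)^{-1}K_hf-(H-z)^{-1}f}\leq C_Zh\norm{f}_1
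\end{equation*}
for $f\in\cD$ and $z$ in a compact set $Z\subset\bC\setminus\bR$. In
particular, the resolvents converge strongly.
\end{proposition}
\begin{proof}
Consider $H\oplus(-H)$, graded by $\gamma\oplus(-\gamma)$ in the chiral case.
Its symbol has class zero. Indeed, in the plain case its positive bundle is
isomorphic to $E$, which comes from $M$. In the chiral case the second summand
is given by $-(G_0^+)^*$, which represents $-[G_0]$.

Take the model of Theorem~\ref{thm11} for this operator. Compose its embedding
with the unitary $U_h$ of Lemma~\ref{lemma23}, for $E'=E$ and the same cells,
and let $K_h$ be the adjoint of the result $J_h$. Then
\begin{equation*}
J_h(H_h-z)^{-1}K_h=U_h\bigl((H-z)^{-1}\oplus(-H-z)^{-1}\bigr)U_h^*+O(h).
\end{equation*}
Lemma~\ref{lemma23} gives $\norm{U_h^*f-f\oplus0}\leq Ch\norm{f}_1$. A second
application, to $(H-z)^{-1}f$, completes the proof.
\end{proof}

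Let $M$ be closed, and assume that $\pm\lambda$ are not eigenvalues of $H$. The
models just constructed have $N(H_h,\lambda)=2N(H,\lambda)$ for small $h$. By
Weyl's law, the power $\lambda^d$ in~\eqref{doubling} cannot be increased.

The rate in~\eqref{main-est} cannot be improved either, if $M$ is closed and
$\dim\cH_h\leq Ch^{-d}$. An operator of rank $n$ differs from $(H-\I)^{-1}$ by
at least the $(n+1)$'th singular value of that resolvent. By Weyl's law this is
at least $cn^{-1/d}$, and hence $\varepsilon_h\geq ch$.

\section{Examples}\label{sectEx}

\subsection{Dirac and Weyl operators}

For the massless Dirac operator on $\bR^d$, $d=1,2$, take $\gamma=\sigma_3$. If
$d=1$ the class lies in $\KT^0(\bR)=0$, and if $d=2$ we have $\nu=\pm1$. This
explains why the forward-backward model of~\cite{CGJ}, which anticommutes with
$\sigma_3$, can converge in norm in dimension one but not in dimension two. By
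Theorem~\ref{thm12}(i), no other choice of differences or of mesh can repair
the two-dimensional model and keep the symmetry.

On a closed spin manifold, a twisted Dirac operator has $\abs{\nu}$ equal to
the rank of the twisting bundle, in the plain case for odd $d$ and in the
chiral case for even $d$. So~\eqref{doubling} applies with $\nu\neq0$, whatever
the metric and the gauge field. The same holds for the signature operator of an
oriented manifold, which is locally a twisted Dirac operator.

If $d$ is even and the symmetry is not imposed, then
$G_0\cos\tau+\gamma\sin\tau$, $0\leq\tau\leq\pi/2$, is an invertible homotopy
over $S^*M$. It identifies $E_>$ with $E^+$, so the plain class vanishes.
Theorem~\ref{thm11} thus extends the norm resolvent estimate of~\cite{CGJ} to
all twisted Dirac operators on closed spin manifolds of even dimension, on
arbitrary meshes.

\subsection{The random lattice operator}

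Let $M$ be a flat torus, let $H=H_0$ have constant coefficients and no zero
order term, and let $\Lambda_h$ be any mesh of small size. Let $\Omega_k$ now
denote its Voronoi cells. For neighboring cells, let $a_{kl}$ be the area of
the common face and $n_{kl}$ the unit vector from $k$ towards $l$. The weights
of~\cite{CFL} give the operator
\begin{equation*}
(H_hu)(k)=\frac{1}{2\I\abs{\Omega_k}}\sum_la_{kl}\,G_0(n_{kl})\,u(l).
\end{equation*}
It is self-adjoint for the norm given by
$\sum_k\abs{\Omega_k}\abs{u(k)}^2$. Dividing a cell into pyramids over its
faces shows that $\frac12\sum_la_{kl}\dist(k,l)=d\abs{\Omega_k}$. The Schur
test then gives $v_h\leq dv_0$, however irregular the mesh is. If $\nu\neq0$,
Theorem~\ref{thm12}(ii) bounds $\varepsilon_h$ from below by a positive
constant which is the same for all configurations of points.

\subsection{A torsion obstruction}

Let $D$ be a spin Dirac operator on $\bR P^3$. Let $D'$ be $D$ twisted by the
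complexified tautological line bundle $\mathsf{L}$ with its flat connection,
that is, the Dirac operator of the other spin structure. Consider
$H=D\oplus(-D')$ in the plain case. It describes a left-handed and a
right-handed Weyl fermion, so $\nu=0$. Locally it is isomorphic to
$D\oplus(-D)$, whose class vanishes.

The Thom isomorphism identifies $\KT^1(T^*\bR P^3)$ with
$\KT^0(\bR P^3)=\bZ\oplus\bZ/2$. It takes the symbol of a twisted Dirac
operator to the twisting bundle. Hence $[G_0]$ corresponds to $1-[\mathsf{L}]$,
which is the element of order two. By Theorem~\ref{thm12}, $H$ is not a norm
resolvent limit of models with bounded velocity. By Theorem~\ref{thm11},
$H\oplus H$ is such a limit, on every sequence of meshes with $h\to0$.

\end{document}
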